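\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title[The optimal range in a structure theorem]{The optimal range in a structure theorem of Probabilistic Number Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radziwi\l\l{} showed that an additive function which is very regularly distributed on the primes can be recovered from the frequency of its large values. We drop the regularity assumption and find the range of large values that is then needed. A strongly additive function, bounded on the primes and with standard deviation $\sigma\to\infty$, is determined (apart from its sign at $2$) by its two tails up to $\sigma^{1+\varepsilon}$ standard deviations. Among non-negative functions it is determined by its upper tail up to $\exp(\varepsilon(\log\sigma)^3)$ standard deviations. Both statements fail if $\varepsilon$ tends to zero, however slowly.
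\end{abstract}

\maketitle

\section{Introduction.}

Let $f(n)=\sum_{p\mid n}f(p)$ be a real strongly additive function. Kac's model treats the events $p\mid n$ as independent, and assigns to $f(n)$, $n\le x$, the mean and variance
\[ \mu(f;x)=\sum_{p\le x}\frac{f(p)}p,\qquad \sigma^2(f;x)=\sum_{p\le x}\frac{f(p)^2}{p}\Big(1-\frac1p\Big). \]
Write $\sigma=\sigma(f;x)$ and
\[ \D_f(x;t)=\frac1x\cdot\#\{n\le x: f(n)-\mu(f;x)\ge t\}. \]
If $f(p)=O(1)$ and $\sigma\to\infty$, then $\D_f(x;\Delta\sigma)$ has a Gaussian limit for fixed $\Delta$, by the Erd\H os--Kac theorem \cite{EK}. The individual features of $f$ appear only when $\Delta$ grows with $x$.

Radziwi\l\l{} \cite{R1,R0} made this precise for the class $\mathcal C$ of strongly additive $f$ with $f(p)=O(1)$ and
\begin{equation}\label{speed}
\frac1{\pi(x)}\cdot\#\{p\le x: f(p)\le t\}=\Psi(f;t)+O((\log x)^{-\varepsilon})
\end{equation}
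uniformly in $t$, where $\Psi(f;t)$ is a distribution function with non-negative moments and non-zero second moment. His structure theorem says that the range $\Delta=o(\sigma^\alpha)$, $\alpha<1$, detects finitely many moments of $\Psi$, that $\Delta=o(\sigma)$ detects $\Psi$, and that $\Delta\le\varepsilon\sigma$ detects $f$ itself.

The last conclusion rests on (\ref{speed}). Without that hypothesis there are asymptotic formulae and converse theorems for $\Delta=o(\sigma)$ \cite{Mac,R2}, and there is a large deviation principle under a much weaker assumption \cite{MZ}. None of these is sensitive to the value of $f$ at a given prime. Our aim is to decide whether large values identify $f$ when nothing is known about its distribution on the primes, and if so in which range.

\begin{definition}
The class $\mathcal B$ consists of all real strongly additive $f$ with $f(p)=O(1)$ and $\sigma(f;x)\to\infty$. For $f,g\in\mathcal B$ we say that the \emph{upper tails agree} in a range of $\Delta$ if
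\begin{equation}\label{compare}
\D_f(x;\Delta\sigma)=(1+o(1))\,\D_g(x;\Delta\sigma)
\end{equation}
uniformly in that range. \emph{Both tails agree} if the same also holds for $-f,-g$.
\end{definition}

By the Erd\H os--Kac theorem, (\ref{compare}) at $\Delta=1$ forces $\sigma(g;x)\sim\sigma$. Our main result is the following.

\begin{theorem}\label{main}
Let $f,g\in\mathcal B$ and $\varepsilon>0$.
\begin{enumerate}
\item If both tails agree for $1\le\Delta\le\sigma^{1+\varepsilon}$, then $f(p)=g(p)$ for all odd $p$, and $f(2)=\pm g(2)$.
\item If $f,g\ge0$ and the upper tails agree for $1\le\Delta\le\exp(\varepsilon(\log\sigma)^3)$, then $f=g$.
\item Parts 1 and 2 both become false if $\varepsilon$ is replaced by any function $\varepsilon(x)\to0$.
\item Part 2 is false without the condition $f,g\ge0$, even in the range $1\le\Delta\le\exp(\sigma^{1/1000})$.
\end{enumerate}
The counterexamples have $f(2)=2g(2)\ne0$, and $f(p)=g(p)$ for almost all $p$. They meet all the conditions defining $\mathcal C$, except that the error in (\ref{speed}) is $O((\log\log x)^{-3/4})$.
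\end{theorem}

\noindent\textbf{Example.} Let $f$ and $g$ both take the values $3,3\sqrt2,-3,-3\sqrt2,0$ cyclically on the odd primes, and let $f(2)=1$, $g(2)=-1$. Then $f,g\in\mathcal C$ and $\sigma(f;x)=\sigma(g;x)$. By Lemma \ref{transfer} below (with $F_y=0$), both tails agree for $1\le\Delta\le\exp(\sigma^{1/1000})$. So the sign in Part 1 is unavoidable, and the same proviso is needed in Part 4 of \cite[Theorem 1]{R1}.\medskip

In terms of exponents, Theorem \ref{main} reads as follows.

\begin{corollary}
The two tails for $1\le\Delta\le\sigma^a$ determine every member of $\mathcal B$, up to its sign at $2$, if and only if $a>1$. Among non-negative members of $\mathcal B$, the upper tail for $1\le\Delta\le\exp((\log\sigma)^a)$ determines every function if and only if $a\ge3$.
\end{corollary}

Partial information on the primes shortens the range.

\begin{theorem}\label{refined}
Let $B(x)\ge2$ be non-decreasing and unbounded, with $B(x^2)\le B(x)+O(1)$. Let $f,g\in\mathcal B$, and let $\mathcal I$ be the smallest closed interval containing $0$ and all $f(p),g(p)$. Suppose that
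\begin{equation}\label{disc}
\sum_{p\le x}\frac{\phi(f(p))-\phi(g(p))}p\ll B(x)\max_{\mathcal I}|\phi''|
\end{equation}
uniformly for $\phi\in C^2$ with $\phi(0)=\phi'(0)=0$. Then Parts 1 and 2 of Theorem \ref{main} hold with the ranges $1\le\Delta\le\sigma B(x)^\varepsilon$ and $1\le\Delta\le\sigma\exp(\varepsilon(\log B(x))^3)$ respectively.
\end{theorem}

The choice $B(x)=2+\sigma^2(f;x)+\sigma^2(g;x)$ is always admissible, and gives Parts 1 and 2. For $f,g\in\mathcal C$ with the same $\Psi$, the function $B$ may grow arbitrarily slowly, so Radziwi\l\l's range $\Delta\asymp\sigma$ is the limiting case.

In (\ref{compare}) both deviations are measured in the same unit, whereas \cite{R1} has $\Delta\sigma(g;x)$ on the right. Parts 3 and 4 are proved for both conventions. Parts 1 and 2 hold for the convention of \cite{R1} if $\sigma^2(f;x)-\sigma^2(g;x)\ll(\log x)^{-c}$ for some $c>0$, a condition which our counterexamples satisfy. Whether they hold for that convention in general is left open.

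\subsection{Outline of the proof}

Without (\ref{speed}) we avoid asymptotic formulae for $\sum_{n\le x}e^{vf(n)}$. Instead we average (\ref{compare}) over $x$ and compare Dirichlet series. The logarithm of their ratio splits into an entire function $E_X(v)$ and a function $N(v)$ which does not depend on the scale $X$. The singularities of $N$ record the primes at which $f$ and $g$ differ, as in \cite{R1}. The hypothesis makes $E_X+N$ small on a long real interval. By combining all scales we show that a sequence of the $E_X$ is a normal family in the whole plane, so that $N$ has no singularities.

For the counterexamples we change $f(2)$ and hide the change using a thin set of large primes. A duality argument shows that the effect of the change can be approximated by the Laplace transform of a measure of norm $e^{\ell}$, on $[-V,V]$ if $V=o(\ell)$ and on $[0,V]$ if $V=o(\ell^3)$. The primes allow $\ell\asymp\log\sigma$, which explains the two ranges. We pass from measures to primes by a random discretisation, in the spirit of \cite{DMV,BV}. We return to the integers by a tilt in two parameters, as in the saddle point method of \cite{HiT}.

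\textbf{Notation.} We write $L=\log\log x$ and $\hat\nu(z)=\int e^{zt}\,d\nu(t)$, and likewise $\hat a$ for a density $a$. The unit mass at $t$ is $\langle t\rangle$. The letters $c,C$ denote positive constants which may vary. For $0\le i\le4$, $\PP_i$ is the set of primes whose rank in the sequence of all primes is $\equiv i+1\pmod 5$; thus $2\in\PP_0$.

\section{Lemmata}

\begin{lemma}\label{half}
Let $u$ be subharmonic and bounded above in the half-disc $|z|<r$, $\Im z>0$. Suppose that, outside finitely many points, its boundary values are at most $a$ on the diameter and at most $a+b$ on the arc, where $b\ge0$. Then $u(z)\le a+2b\,\Im z/r$ for $|z|\le r/2$. For the quarter-disc $0<\arg z<\pi/2$, with the bound $a$ on both radii, we have $u(z)\le a+2b\,\Im(z^2)/r^2$ for $|z|\le r/2$.
\end{lemma}

\begin{proof}
For $r=1$ the harmonic measure of the arc is $\frac2\pi\arctan\frac{2\Im z}{1-|z|^2}$, which is at most $2\Im z$ for $|z|\le1/2$. For the quarter-disc use $z\mapsto z^2$.
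\end{proof}

\begin{lemma}\label{normal}
Let $r_j=c2^j$, let $E_j$ be entire functions, and let $N$ be a function on $\mathbb R$. Suppose that for all large $j$,
\begin{align*}
|E_{j+1}(w)-E_j(w)|&\le e^{Cr_j}&&(w\in\mathbb C,\ |w|\le r_j),\\
|E_j(w)+N(w)|&\le C(1+w^4)&&(-r_j\le w\le r_j).
\end{align*}
Then the $E_j$ are uniformly bounded on every compact set.
\end{lemma}

\begin{proof}
Fix $A\ge1$ and consider $j\ge j_0$, with $j_0$ large and $r_{j_0}\ge4A$. The function $H_j=E_{j+1}-E_j$ is $O(r_j^4)$ on $[-r_j,r_j]$. By Lemma \ref{half}, $H_j(w)\ll r_j^4e^{2C\Im w}$ in the upper half-disc of radius $r_j/2$. Put $K(w)=e^{2iCw}(w+i)^{-6}$. For $|z|=A$, $\Im z>0$, Cauchy's formula in that half-disc gives
\[ K(z)H_j(z)=\frac1{2\pi i}\int_{-r_j/2}^{r_j/2}\frac{K(w)H_j(w)}{w-z}\,dw+O(r_j^{-2}). \]
Sum over $j_0\le j<J$. For given $w$, the terms with $r_j\ge2|w|$ telescope to $E_J(w)-E_{j'}(w)$ with $r_{j'}\ge 2|w|$, and this is $O(1+w^4)$. Hence $E_J(z)\ll_A1/|\Im z|$, and by symmetry the same holds for $\Im z<0$. On $|z|=A$ we have $|z^2-A^2|=2A|\Im z|$. The maximum principle for $(z^2-A^2)E_J(z)$ now bounds $E_J$ on $|z|\le A/2$, uniformly in $J$.
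\end{proof}

For real $v$ put
\[ N_f(v)=\sum_p\big(\log(1+w_p)-w_p\big),\quad w_p=\frac{e^{vf(p)}-1}p,\qquad N=N_f-N_g. \]
The next lemma is essentially the closing argument of \cite{R1}.

\begin{lemma}\label{zeros}
Let $f,g\in\mathcal B$. If $N$ agrees on $[0,\infty)$ with an entire function, then $f(p)=g(p)$ for odd $p$, and $f(2)=\pm g(2)$.
\end{lemma}

\begin{proof}
The product $e^{N_f}=\prod(1+w_p)e^{-w_p}$ extends to an entire function. Its zeros are $(\log(p-1)+k\pi i)/f(p)$, with $k$ odd and $f(p)\ne0$. By hypothesis $e^{N_f}$ and $e^{N_g}$ have the same zeros. So if $f(p)\ne0$, there are a prime $q$ and an odd $k$ with $g(q)=kf(p)$ and $q=(p-1)^k+1$. If $p$ is odd then $k>0$ and $p\mid q$, whence $q=p$ and $k=1$. If $p=2$ then $q=2$ and $|g(2)|\ge|f(2)|$. Now exchange $f$ and $g$.
\end{proof}

\begin{lemma}\label{classical}
(a) If $\lambda\ge0$ is multiplicative and $\lambda(p^k)\le A$, with $A\ge1$, then
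$\sum_{n\le y}\lambda(n)\ll A\frac y{\log y}\sum_{n\le y}\lambda(n)/n$, with an absolute constant.

(b) If a set $\mathcal S$ of primes has positive relative density, then the number of $n\le y$ composed of primes in $\mathcal S$ is asymptotic to $c\frac y{\log y}\prod_{p\le y,\,p\in\mathcal S}(1-1/p)^{-1}$.

(c) If $H\asymp y^{3/5}$ then $\pi(y+H)-\pi(y)\sim H/\log y$.
\end{lemma}

\begin{proof}
See \cite[Theorem 01]{HaT}, \cite{Wir} and \cite{Hux} respectively.
\end{proof}

Put $b(x)=\mu(f;x)-\mu(g;x)$ and
\[ E_X(z)=\sum_p\frac{e^{zf(p)}-e^{zg(p)}}{p^{1+1/\log X}}-z\,b(X). \]

\begin{lemma}\label{abel}
Let $f,g\in\mathcal B$ with $|f(p)|,|g(p)|\le1$. Let $W=\varepsilon\log B$ or $W=\varepsilon(\log B)^3$, with $B$ as in Theorem \ref{refined}. Suppose that the upper tails agree for $1\le\Delta\le\sigma e^{W(x)}$. Then, for large $X$,
\begin{equation}\label{poly}
E_X(v)+N(v)\ll1+v^2\qquad(0\le v\le W(X)/3).
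\end{equation}
If both tails agree, (\ref{poly}) holds for $|v|\le W(X)/3$. If both tails agree, or if $f,g\ge0$, then $E_X(v)+N(v)\to0$ for each fixed $v\ge0$.
\end{lemma}

\begin{proof}
Let $m_f(x)=x^{-1}\sum_{n\le x}e^{vf(n)}$. We first claim that
\begin{equation}\label{mean}
m_f(x)\sim e^{vb(x)}m_g(x)\qquad\text{uniformly for }0\le v\le W(x)/2.
\end{equation}
For $v>0$ we have
\[ e^{-v\mu(f;x)}m_f(x)=\int_{\mathbb R}ve^{vt}\D_f(x;t)\,dt\ge\D_f(x;0)\gg1. \]
Lemma \ref{classical}(a) with $\lambda=e^{(v+1)f}$ gives $\D_f(x;t)\le\exp(-(v+1)t+O(\sigma^2e^v))$. So $t>\sigma^2e^{W}$ contributes $o(1)$, and the same is true for $g$. For smaller $t$ the two integrands are uniformly asymptotic, by hypothesis if $t\ge\sigma$ and by the Erd\H os--Kac theorem otherwise. This proves (\ref{mean}). It is our only use of (\ref{compare}), and it tolerates a shift $o(1/W)$ in $t$, which justifies the remark on normalisation in the introduction.

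Next let $\zeta_f(s)=\sum e^{vf(n)}n^{-s}$. For $A>0$,
\begin{equation}\label{laplace}
\int_0^\infty e^{-Au}m_f(X^u)\,du=\frac{\zeta_f(1+A/\log X)}{A+\log X}.
\end{equation}
Put $I_k(f)=\int_0^\infty u^ke^{-u}m_f(X^u)\,du$, and let $\E_f$ refer to the probability density $e^{-u}m_f(X^u)/I_0(f)$. By the Euler product, $-\zeta_f'/\zeta_f$ lies between $e^{-v}$ and $e^v$ times $-\zeta'/\zeta$ for $s>1$. Thus (\ref{laplace}) gives
\begin{equation}\label{tight}
\E_fu\ge\tfrac12e^{-v},\qquad \E_f\exp(\tfrac12e^{-v}u)\ll1,\qquad \E_fe^{-Au}\le(1+A)^{-e^{-v}}+o(1),
\end{equation}
the first two uniformly in $v$, and the last for fixed $A,v$. In particular
\[ (2e^v)^{-k}\le I_k(f)/I_0(f)\ll k!\,(2e^v)^k. \]

Take $v\le W(X)/3$, $k=\lceil2v\rceil+1$ and $u_0=\exp(-\sqrt{B(X)})$. The range $u<u_0$ contributes at most $u_0^kI_0(f)\le I_k(f)/2$ to $I_k(f)$. For $u\ge u_0$ we have $B(X^u)\ge B(X)-O(\sqrt{B(X)})$, so (\ref{mean}) applies at $x=X^u$. Also $|b(X^u)-b(X)|\le2|\log u|+O(1)$. Hence
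\[ I_k(f)\le e^{vb(X)+O(1+v)}\big(I_0(g)+I_{2k}(g)\big). \]
Together with the symmetric inequality this yields
\[ \log\big(I_0(f)/I_0(g)\big)-vb(X)\ll1+v^2. \]
Now $\zeta_f(s)/\zeta(s)=\prod_p(1+(e^{vf(p)}-1)p^{-s})$. If $1/p$ is replaced by $p^{-s}$ in $N_f(v)$, the derivative in $s\ge1$ is $O(e^{2v})$. So the left-hand side above is $E_X(v)+N(v)+O(e^{2v}/\log X)$. The error is $o(1)$ because $B(X)\ll\log\log X$. This proves (\ref{poly}). For negative $v$, apply it to $-f,-g$.

For the last assertion we first show that
\begin{equation}\label{slow}
b(X^u)-b(X)\to0\qquad\text{locally uniformly in }u>0.
\end{equation}
Fix $A>0$, let $\psi(u)=e^{-Au}(1-e^{-u})$, and put
\[ \nu_X=\sum_p\frac{\langle f(p)\rangle-\langle g(p)\rangle}p\,\psi\Big(\frac{\log p}{\log X}\Big). \]
These measures have bounded norm and total mass zero. Let $\nu$ be a weak limit point. Subtracting (\ref{poly}) at $X^{1/A}$ and $X^{1/(A+1)}$ gives $\hat\nu(v)\ll1+v^2$ for all $v\ge0$. This also holds for $v\le0$: by (\ref{poly}) if both tails agree, and trivially if $f,g\ge0$. Since $\hat\nu$ has exponential type and is bounded on the imaginary axis, the Phragm\'en--Lindel\"of principle makes it a polynomial, hence a constant, hence zero. Therefore
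\[ \sum_p\frac{f(p)-g(p)}p\,\psi\Big(\frac{\log p}{\log X}\Big)\to0. \]
By Weierstrass's theorem, a continuous function with compact support in $(0,\infty)$ is within $\eta e^{-u}(1-e^{-u})$ of a linear combination of such $\psi$, for any $\eta>0$. So the limit holds for these functions too, and (\ref{slow}) follows from Mertens' theorem.

For fixed $v$, (\ref{tight}) shows that the laws of $u$ under $\E_f$ and $\E_g$ are tight in $(0,\infty)$. Hence (\ref{mean}) and (\ref{slow}) give $I_0(f)\sim e^{vb(X)}I_0(g)$, as required.
\end{proof}

The remaining lemmata serve the counterexamples. Let $\U$ be the Banach space of real functions $U(v)=\beta v+\beta'|v|+U_0(v)$, with $U_0$ continuous and vanishing at $0$ and $\pm\infty$. Its norm is $|\beta|+|\beta'|+\sup|U_0|$. Let $\mathcal A(\ell,\gamma)$ be the set of real $a\in C^3(\mathbb R)$, supported in $[e^{-\ell},1/2]$, with
\[ \|a\|_{C^3}\le e^\ell,\qquad\int a(t)\,dt=\int ta(t)\,dt=0,\qquad\int t^2a(t)\,dt=\gamma. \]

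\begin{lemma}\label{approx}
Fix $U\in\U$. Let $\ell\to\infty$, $\gamma=O(1)$ and $V\ge1$. Suppose that
\begin{itemize}
\item[(i)] $I=[-V,V]$ and $V=o(\ell)$, or
\item[(ii)] $I=[0,V]$ and $V=o(\ell^3)$, or
\item[(iii)] $I=[-V,0]$ and $V\le e^{\ell/100}$.
\end{itemize}
Then there are $a\in\mathcal A(\ell,\gamma)$ with $\max_I|\hat a-U|\to0$.
\end{lemma}

\begin{proof}
Put $\tau=e^{-\ell/10}$ and $U^*=U-\gamma v^2/2$. It is enough to find a measure $\nu$ on $[0,1/4]$, of norm at most $e^{\ell/2}$ and annihilating quadratics, with $\hat\nu=U^*+o(1)$ on $I$. Indeed, add to it $\gamma(\langle0\rangle-2\langle\tau\rangle+\langle2\tau\rangle)/(2\tau^2)$, whose transform is $\gamma v^2/2+O(\tau V^3)$. Then convolve with a smooth probability density on $[\tau,2\tau]$. This multiplies the transform by $1+O(\tau V)$ and gives $\|a\|_{C^3}\ll e^{\ell/2}\tau^{-4}$.

Suppose that along a sequence of $\ell$ no such $\hat\nu$ is within $2\eta$ of $U^*$, where $\eta>0$ is fixed. By the Hahn--Banach theorem there is a real measure $\lambda$ on $I$, of norm at most $1$, with
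\[ \int U^*d\lambda\ge\eta+e^{\ell/2}\min_Q\max_{[0,1/4]}|\hat\lambda-Q|, \]
where $Q=\beta_0+\beta_1t+\beta_2t^2$ runs over real quadratics. Take the minimising $Q$ and put $G=\hat\lambda-Q$. Since $U^*\ll V^2$, we have $|G|\le e^{-\ell/3}$ on $[0,1/4]$. Evaluating at $0$, $1/(8V)$, $1/(4V)$ gives $|\beta_0|\le2$ and $K:=3+|\beta_1|+|\beta_2|\ll V^2$.

Let $\mathcal L$ be the imaginary axis in case (i), the negative axis in case (ii), and the positive axis in case (iii). Then $|\hat\lambda|\le1$ on $\mathcal L$. We claim that
\begin{equation}\label{claim}
G'(0),\,G''(0)\to0,\qquad G(t)=o(K)\text{ for each fixed }t\in\mathcal L.
\end{equation}

In case (i), $|G|\le e^{o(\ell)}$ on each fixed disc. So $G\to0$ locally uniformly, by the two-constants theorem.

In case (ii) let $G_1=G/(K(1-t)^2)$. Then $|G_1|\le1$ for $\Re t\le0$, $|G_1|\le e^{-\ell/3}$ on $[0,1/4]$, and $|G_1|\le e^V$ for $|t|\le1/4$. In the first quadrant put $\omega=1-\frac2\pi\arg t$, so that $\Im(t^2)\le\pi\omega|t|^2$. Lemma \ref{half}, applied to $\log|G_1|+\ell\omega/3$, gives
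\[ \log|G_1(t)|\le\omega\big(-\ell/3+32\pi(V+\ell)|t|^2\big)\qquad(|t|\le1/8). \]
By symmetry, $|G_1|\le1$ on the whole disc of radius $r=\frac1{20}\sqrt{\ell/(V+\ell)}$. The two-constants theorem in this disc, slit along $[0,r]$, gives $|G_1|\le e^{-c\ell}$ for $|t|\le r/2$. This settles the derivatives. In the left half-plane, the segment $[-ir/2,ir/2]$ has harmonic measure $\gg_t r$ at a fixed $t<0$. So $\log|G_1(t)|\le-c_t\ell r$, and $\ell r\to\infty$ because $V=o(\ell^3)$.

In case (iii), $G/(K(1+t)^2)$ is bounded by $1$ in the right half-plane, so it tends to zero there by Vitali's theorem. As $|G'''|\le V^3$ on $[0,1/4]$, Taylor's formula at $\tau$ and $2\tau$ gives $G'(0),G''(0)\ll e^{-\ell/3}\tau^{-2}+\tau V^3$. This proves (\ref{claim}).

We now have $|\beta_1t+\beta_2t^2|\le3+o(K)$ for each fixed $t\in\mathcal L$. Using $t$ and $2t$ with $|t|$ large, we get $\beta_1,\beta_2\to0$. Hence the $\lambda$-integrals of $v$, $v^2$ and $e^{tv}-1$ ($t\in\mathcal L$) tend to zero, in case (i) locally uniformly in $t$. On the relevant line or half-line, $U_0$ is a uniform limit of superpositions of the functions $e^{tv}-1$ over bounded sets of $t\in\mathcal L$. This follows from Fourier inversion in case (i) and from Weierstrass's theorem otherwise. So $\int U_0\,d\lambda\to0$.

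In case (i) there remains $|v|=\frac2\pi\int_0^\infty(1-\cos\xi v)\xi^{-2}d\xi$. Here $\int(1-\cos\xi v)\,d\lambda$ is bounded by $2$, and is $o(\xi^2)$ for bounded $\xi$. Altogether $\int U^*d\lambda\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{round}
Let $P$ be large and let $\rho\in C^3([P,2P]\times[0,1])$ be real. Suppose that each $\rho(y,\cdot)$ is supported in $[1/\log P,2/3]$, has integral zero, and has $C^3$ norm at most $(\log P)^{-1}(\log\log P)^{-4/5}$. Then there are $O(\pi(P)(\log\log P)^{-3/4})$ primes $q\in\PP_0$ with $P\le q-1<2P$, and values $f_0(q),g_0(q)\in[1/\log P,1]$, such that
\[ \RR(\phi):=\sum_q\big(\phi(q-1,f_0(q))-\phi(q-1,g_0(q))\big)-\iint\phi\rho\,dy\,dt\ll P^{-1/9}\|\phi\|_5 \]
for all smooth $\phi$. Here $\|\phi\|_k$ is the $C^k$ norm of $\phi(Pu,t)$ on $[1,2]\times[0,1]$.
\end{lemma}

\begin{proof}
Let $n=\lfloor P^{1/4}\rfloor$, and divide $[P,2P)$ into intervals $J$ of length $H\asymp P^{3/5}$. In each $J$ take three subintervals of length $c_0H$, at the two ends and at the centre. By Lemma \ref{classical}(c) each contains $\gg H/\log P$ numbers $q-1$ with $q\in\PP_0$. Cut these into groups of $n$ consecutive members. At least half of the groups have diameter $O(n\log P)$. In each subinterval keep $r$ such groups, with $rn\asymp H(\log P)^{-1}(\log\log P)^{-3/4}$.

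Let $\pi_i$ denote averaging over the numbers kept in the $i$-th subinterval. If $c_0$ is small, a perturbation of Lagrange interpolation gives quadratics $Q_i$, bounded on $J$, with $Q=\sum_i\pi_i(Q)Q_i$ for every quadratic $Q$. By Taylor's formula,
\begin{equation}\label{interp}
\phi(y,t)=\sum_{i=1}^3\pi_i(\phi(\cdot,t))Q_i(y)+O(P^{-6/5}\|\phi\|_3)\qquad(y\in J).
\end{equation}
Put $a_i(t)=(rn)^{-1}\int_JQ_i(y)\rho(y,t)\,dy$, so that $\|a_i\|_{C^3}\le1/2$. Then $A_i(t)=t+\int_0^ta_i$ is a diffeomorphism of $[0,1]$, equal to the identity outside $[1/\log P,2/3]$.

For each group $y_1,\dots,y_n$ choose independently a uniform $\theta\in[0,1)$. With $\theta_j=\{\theta+j/n\}$, set $g_0(y_j+1)=\theta_j$ and $f_0(y_j+1)=A_i^{-1}(\theta_j)$. These values have densities $1$ and $1+a_i$. So (\ref{interp}) gives $\E\RR(\phi)\ll P^{-1/5}\|\phi\|_3$.

The function $\psi(y,\theta)=\phi(y,A_i^{-1}(\theta))-\phi(y,\theta)$ vanishes near $\theta=0,1$, and so is $C^3$ as a periodic function of $\theta$. Replacing $y_j$ by $y_1$ and expanding in a Fourier series, we find
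\[ \sum_j\psi(y_j,\theta_j)=n\int_0^1\psi(y_1,\theta)\,d\theta+O\Big(\Big(\frac{n^2\log P}P+\frac1{n^2}\Big)\|\phi\|_3\Big). \]
The Sobolev space $H^5$ of the square embeds in $C^3$. Hence $\RR-\E\RR$ is a sum of $O(P^{3/4})$ independent centred vectors of norm $O(P^{-1/2}\log P)$ in the Hilbert space $(H^5)^*$. Its mean square norm is $O(P^{-1/4}\log^2P)$, so some outcome satisfies the required bound. Finally discard the primes with $f_0(q)=g_0(q)$.
\end{proof}

Given $f_0,g_0$, define
\[ \Lambda(y,w)=\log\frac{y+e^w}{y+1}-\frac w{y+1}, \]
\[ F_y(v)=\sum_{p\le y}\big(\Lambda(p-1,vf_0(p))-\Lambda(p-1,vg_0(p))\big). \]
Note that $\Lambda(1,w)=\log\cosh(w/2)$ and $F_y''(0)=\sigma^2(f_0;y)-\sigma^2(g_0;y)$.

\begin{lemma}\label{transfer}
Let $h,f_0,g_0$ be strongly additive, and put $f=h+f_0$, $g=h+g_0$. Suppose that
\begin{itemize}
\item $h=0$ on $\PP_0$, and on $\PP_1,\dots,\PP_4$ it takes constant values $h_1,\dots,h_4$ which are, in some order, $3,3\sqrt2,3\iota,3\sqrt2\iota$, where $\iota=\pm1$;
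\item $|f_0(p)|,|g_0(p)|\le1$, and both vanish outside a set $\Q\subset\PP_0$ with $O(\pi(y)(\log\log y)^{-3/4})$ members up to $y$;
\item $V=V(x)\to\infty$, $V\le L^{1/1000}$, and $F_y(v)\to0$ as $x\to\infty$, uniformly for $0\le v\le V$ and $\log y\ge\sqrt{\log x}$.
\end{itemize}
Then $\D_f(x;t)\sim\D_g(x;t')$ uniformly for $\sigma\le t\le\sigma^2e^V$ and $|t'-t|\le1/L$.
\end{lemma}

\begin{proof}
Here $\sigma^2\asymp L$. Put $Z=Le^{5V}$, so that $\log Z\ll L^{1/1000}$. Write $n=mr$, where $r$ is composed of primes of $\PP_0\setminus\Q$ and $m$ of the other primes.

\emph{The tilt.} For $0\le v\le V$ let $\alpha=\frac15\sum_{i=1}^4e^{vh_i}$ and $\delta=\alpha/\log x$. Thus $\alpha\ge4/5$ and $\alpha\asymp e^{3\sqrt2v}$. Give $m$ the probability $e^{vf(m)}m^{-1-\delta}/\mathcal Z_f$, where $\mathcal Z_f$ is the normalising sum. The prime power components of $m$ are independent, and $p\mid m$ has probability
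\[ \pi_p=e^{vf(p)}/(p^{1+\delta}-1+e^{vf(p)}). \]
The quantity $\E h(m)-\mu(h;x)$ is continuous in $v$ and does not involve $f_0$. It is $O(1+vL)$ for $v\le1$, and $\gg Le^{4V}$ at $v=V$. We fix $v$ so that it equals $t$; then $v\gg L^{-1/2}$.

For $0\le\theta\le1$ and $u\ge-1/2$ we have $\log(1+\theta u)=\theta\log(1+u)+O((1-\theta)u^2)$. Taking $\theta=q^{-\delta}$ in the Euler products, we get
\[ \log\frac{\mathcal Z_f}{\mathcal Z_g}-vb(x)=\int_1^\infty F_y(v)\frac{\delta\,dy}{y^{1+\delta}}+O\Big(v\sum_{q\in\Q}\frac{|q^{-\delta}-1_{q\le x}|}q+\delta e^{2v}\Big). \]
The error is $O(V^2L^{-3/4})$. The range $\log y<\sqrt{\log x}$ contributes $O(\delta e^vL\sqrt{\log x})$ to the integral, and the rest is $o(1)$ by hypothesis. Hence
\begin{equation}\label{partition}
\mathcal Z_fe^{-v\mu(f;x)}\sim\mathcal Z_ge^{-v\mu(g;x)}.
\end{equation}

\emph{The sum over $r$.} Put $Y=\delta\log(x/m)\le\alpha$ and $X=f(m)-\mu(f;x)-t$. Let $\Pi(y)$ be the product in Lemma \ref{classical}(b) for $\mathcal S=\PP_0\setminus\Q$. Since $L^{-3/4}\log Z\to0$, Mertens' theorem gives $\Pi(e^{Y/\delta})\sim Y^{1/5}\Pi(e^{1/\delta})$ uniformly for $Z^{-50}\le Y\le Z$. Counting the $r\le x/m$ by Lemma \ref{classical}(b), we obtain
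\begin{equation}\label{count}
\D_f(x;t)=K_f\big\{(c+o(1))\,\E[w(Y)\chi(X)]+O(Z^{-9})\big\},
\end{equation}
where $K_f=e^\alpha\delta\,\Pi(e^{1/\delta})\mathcal Z_fe^{-v(\mu(f;x)+t)}$ and
\[ w(Y)=Y^{-4/5}e^{-Y}1_{Y\ge Z^{-50}},\qquad\chi(X)=e^{-vX}1_{X\ge0}. \]
The error term accounts for $Y<Z^{-50}$. In that case $r\le r_0=\exp(Z^{-50}/\delta)\le\sqrt x$, and Lemma \ref{classical}(a) bounds the contribution by
\[ \frac{e^{-v(\mu(f;x)+t)}}x\sum_{r\le r_0}\sum_{m\le x/r}e^{vf(m)}\ll e^{-v(\mu(f;x)+t)}\frac{Z\,\Pi(r_0)}{\log x}e^\alpha\mathcal Z_f\ll K_fZ^{-9}. \]

To evaluate the expectation, define $y_0$ by $\delta\log y_0=Z^{-1000}$ and write $m=m_1m_2m_3$. Here $m_3$ is composed of primes of $\Q$, and $m_1$, $m_2$ of the remaining primes $\le y_0$ and $>y_0$ respectively.

\emph{The law of $X$.} We have $X=X_1+X'$, with $X_1=h(m_1)-\E h(m_1)$ and
\[ X'=h(m_2)-\E h(m_2)+f_0(m_3)-\mu(f_0;x). \]
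The variance of $X_1$ is $s^2\asymp\alpha L$. The variable $X'$ has mean $O(e^vL^{1/4})$ and variance $O(\alpha L^{1/4})$. By Bernstein's inequality, $|X'|\le\sqrt\alpha L^{1/3}=o(s)$ outside an event of probability $O(\exp(-L^{1/4}))$.

The variable $X_1/s$ is asymptotically normal, and
\[ |\E e^{i\tau X_1}|\le\exp\Big(-\sum_{p\le y_0,\ p\notin\PP_0}\pi_p(1-\pi_p)(1-\cos\tau h(p))\Big). \]
This is at most $e^{-cs^2\tau^2}$ for $|\tau|\le1/2$. It is at most $\exp(-cL^{4/5})$ for $1/2\le|\tau|\le L^{1/10}$, because there $2-\cos3\tau-\cos3\sqrt2\tau\gg\tau^{-2}$. Therefore
\[ \int_{|\tau|\le L^{1/10}}\big|\E e^{i\tau X_1}-e^{-s^2\tau^2/2}\big|\,d\tau=o(1/s). \]
Selberg's majorant and minorant for an interval of length $\eta=L^{-1/20}$ now give
\[ \mathbb P(\xi\le X_1<\xi+\eta)=\frac\eta{s\sqrt{2\pi}}\big(e^{-\xi^2/2s^2}+o(1)\big) \]
uniformly in $\xi$. Since $v\eta\to0$ and $vs\gg1$, summing over such intervals shows that, for $\xi=o(s)$,
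\begin{equation}\label{llt}
\E\chi(X_1+\xi)\sim J:=\frac1{s\sqrt{2\pi}}\int_0^\infty e^{-vu-u^2/2s^2}du\asymp\frac1{vs}.
\end{equation}

\emph{The law of $Y$.} We have $\E(\delta\log m_1)\ll Z^{-999}$ and $\E(\delta\log m_3)\ll e^vL^{-3/4}=o(\sqrt\alpha)$. Partial summation from $\sum_{p\le y,\,p\in\PP_i}(\log p)/p=\frac15\log y+O(1)$ gives
\[ \log\E e^{i\tau\delta\log m_2}=\alpha\int_0^\infty e^{-u}\,\frac{e^{i\tau u}-1}u\,du+O\big(Z^{-999}|\tau|(1+|\tau|)\big). \]
The main term is $-\alpha\log(1-i\tau)$. It corresponds to a variable $G$ with density $\varphi_\alpha(u)=u^{\alpha-1}e^{-u}/\Gamma(\alpha)$, which we take independent of $m$.

By Fainleib's form of Esseen's inequality \cite{Fai}, two distribution functions with characteristic functions $\psi_1,\psi_2$ differ by $O(\kappa+\int_0^T|\psi_1-\psi_2|\,d\tau/\tau)$. Here $\kappa$ is the largest mass that the second gives to an interval of length $1/T$. For $G$ we have $\kappa\ll T^{-4/5}$. With $T=Z^{250}$, the distribution functions of $\delta\log m_2$ and $G$ thus differ by $O(Z^{-200})$.

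\emph{Conclusion.} Let $I$ be an interval. By these estimates and Markov's inequality, the event $Y\in I$ differs from $\alpha-\delta\log(m_2m_3)\in I$ by an event of probability $O(Z^{-200})$. We average first over $m_1$, using (\ref{llt}), and then over $m_2$. This gives, uniformly in $I$,
\[ \E[1_{Y\in I}\chi(X)]=(1+o(1))J\,\mathbb P(\alpha-\delta\log m_3-G\in I)+O(Z^{-200}). \]
The sets $\{w>u\}$ are intervals and $w\le Z^{40}$, so
\[ \E[w(Y)\chi(X)]=(1+o(1))J\,\E w(\alpha-\delta\log m_3-G)+O(Z^{-160}). \]
For every $\xi$ we have $\E w(\xi-G)\le\Gamma(\frac15)\varphi_{\alpha+1/5}(\xi)\ll\alpha^{-1/2}$, since $\alpha+\frac15\ge1$. For $\xi=\alpha+o(\sqrt\alpha)$ the truncation in $w$ costs only $O(Z^{-10})$, and $\varphi_{\alpha+1/5}(\xi)\sim\varphi_{\alpha+1/5}(\alpha)\asymp\alpha^{-1/2}$. Hence
\[ \E[w(Y)\chi(X)]\sim J\,\Gamma(\tfrac15)\varphi_{\alpha+1/5}(\alpha)\gg1/Z. \]
This does not involve $f_0$. The argument applies to $g$ and $t'$ with the same $v$, as $X'$ is merely shifted by $t-t'$. The lemma now follows from (\ref{partition}) and (\ref{count}).
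\end{proof}

\section{Proof of the structure theorem}

The first two subsections prove Theorem \ref{refined}, and with it Parts 1 and 2 of Theorem \ref{main}. The third proves Parts 3 and 4.

For Theorem \ref{refined} we may divide $f,g$ by a constant and assume $|f(p)|,|g(p)|\le1$. Apply (\ref{disc}) to $\phi(t)=e^{zt}-1-zt$, and use $\sum_p|p^{-1/\log X}-1_{p\le X}|/p\ll1$. This gives
\begin{equation}\label{growth}
E_X(z)\ll B(X)(1+|z|)^2\max_{t\in\mathcal I}e^{t\Re z}.
\end{equation}
Choose $X_j$ with $\log B(X_j)=2^j+O(1)$, and write $E_j=E_{X_j}$.

\subsection{The $1\le\Delta\le\sigma^{1+\varepsilon}$ range}

\begin{proof}
Take $W=\varepsilon\log B$ and $r_j=\varepsilon2^j/4$. By (\ref{growth}) and (\ref{poly}), Lemma \ref{normal} applies. By Montel's theorem a subsequence of the $E_j$ converges to an entire function. By Lemma \ref{abel} the limit equals $-N$ on $[0,\infty)$. Lemma \ref{zeros} completes the proof.
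\end{proof}

\subsection{The $1\le\Delta\le\exp(\varepsilon(\log\sigma)^3)$ range}

\begin{proof}
Take $W=\varepsilon(\log B)^3$. Put $\ell=2^j$, $V=W(X_j)/3\asymp\ell^3$ and $H=E_{j+1}-E_j$. Since $\mathcal I\subset[0,1]$, (\ref{growth}) gives
\[ \log|H(z)|\le C\ell+\max(\Re z,0)\qquad(|z|\le V). \]
On $[0,V]$ we have $H\ll V^2$ by (\ref{poly}). Lemma \ref{half}, in the two quarter-discs with $\Re z>0$, therefore yields
\[ \log|H(z)|\le C\ell+2|z|^2/V\qquad(|z|\le V/2). \]
This is $O(\ell)$ for $|z|\le\ell^2$. Hence Lemma \ref{normal} applies to $E_j(w^2)$ and $N(w^2)$, with $r_j=2^j$. So the $E_j$ are locally bounded, and we conclude as before. As $f,g\ge0$, we also have $f(2)=g(2)$.
\end{proof}

\subsection{The shorter ranges}

\begin{proof}
Let $V(x)\ge1$ be non-decreasing and unbounded, and consider three cases:
\begin{itemize}
\item[(i)] $I(V)=[-V,V]$ and $V(x)=o(\log L)$;
\item[(ii)] $I(V)=[0,V]$ and $V(x)=o((\log L)^3)$;
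\item[(iii)] $I(V)=[-V,0]$ and $V(x)=L^{1/1000}$ for large $x$.
\end{itemize}
We shall construct $f_0,g_0$, with values in $[0,1]$ on a set $\Q$ as in Lemma \ref{transfer}, such that $f_0(2)=1$, $g_0(2)=1/2$, and
\begin{equation}\label{goal}
\sup_{\log y\ge\sqrt{\log x}}\ \max_{v\in I(V(x))}|F_y(v)|\to0,\qquad F_x''(0)\ll(\log x)^{-c}.
\end{equation}
Let $V_m$ be the value of $V$ at $L=2^{m+5}$, and $I_m=I(V_m)$. These intervals are admissible in Lemma \ref{approx} with $\ell=m/8$.

We shall use the Mellin integral
\begin{equation}\label{mellin}
\int_0^\infty\log\Big(1+\frac{e^w}y\Big)\frac{\delta\,dy}{y^\delta}=c(\delta)e^{(1-\delta)w},\qquad c(\delta)=\frac{\pi\delta}{(1-\delta)\sin\pi\delta}.
\end{equation}
It says that a set of primes of density $\delta y^{-\delta}$ contributes a pure exponential.

\emph{The construction.} Let $\delta_k=4^{-k}$, let $m_0$ be large, and let $k_0=2^{m_0}$. The prime $2$ contributes to $F_y$ the function
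\[ U_*(v)=\log\cosh(v/2)-\log\cosh(v/4)\in\U. \]
We use no other prime up to $2^{k_0}$. Stage $m\ge m_0$ treats the blocks $2^k\le q-1<2^{k+1}$ with $2^m\le k<2^{m+1}$. It produces $R_k,S_k\in\U$ with
\begin{equation}\label{small}
\|R_k\|+\|S_k\|+|R_k''(0)|+|S_k''(0)|\ll2^{-k/10},
\end{equation}
the constant being absolute. At the start of stage $m$ we know
\[ U_m=U_*+\sum_{k_0\le k<2^m}(R_k-S_k). \]
Choose $b_m\in\mathcal A(m/8,-U_m''(0))$ for which $\max_{I_m}|\hat b_m+U_m|$ is within $1/m$ of its infimum, and put $b_{m_0-1}=0$. For $2^m\le k<2^{m+1}$ let
\[ d_k=2^{-m}(b_m-b_{m-1}),\qquad a_k(t)=\frac{1-\delta_k}{c(\delta_k)}\,d_k((1-\delta_k)t). \]
Then $c(\delta_k)\hat a_k((1-\delta_k)v)=\hat d_k(v)$. The function $a_k$ is supported in $[k^{-1/5},2/3]$, annihilates $1$ and $t$, and has $\|a_k\|_{C^3}\ll k^{-0.81}$.

On the $k$-th block we apply Lemma \ref{round} with $P=2^k$ and
\[ \rho(y,t)=\sum_{k_0\le i\le k}\delta_iy^{-\delta_i}a_i(t). \]
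This is permitted, because $\sum_i\delta_iy^{-\delta_i}i^{-0.81}\ll(\log y)^{-1}(\log\log y)^{-0.81}$. It defines $\Q$, $f_0$ and $g_0$ on the block. Put $R_k(v)=\RR(\Lambda(y,vt))$ and
\[ S_k(v)=\int_0^{2^k}\int_0^1\log\Big(1+\frac{e^{vt}}y\Big)a_k(t)\,dt\,\frac{\delta_k\,dy}{y^{\delta_k}}. \]

We check (\ref{small}). Lemma \ref{round} gives $R_k(v)\ll P^{-1/9}(1+|v|)^5$ and $R_k''(0)\ll P^{-1/9}$. The functional $\RR$ annihilates functions of $y$ alone, and involves only $t\ge1/\log P$. So for $\pm v\ge(\log P)^3$,
\[ R_k(v)=\beta_\pm v+O(P^2e^{-|v|/\log P}), \]
where $\beta_+=\RR(ty/(y+1))$ and $\beta_-=-\RR(t/(y+1))$ are $O(P^{-1/9})$. This settles $R_k$. In $S_k$ we may subtract $\max(vt,0)$ from the logarithm, which leaves $O(1+|\log y|)$. Thus $S_k\ll k2^{-k}$, and $S_k(\pm\infty)=0$ by dominated convergence. Also $S_k(0)=0$ and $S_k''(0)\ll k4^{-k}$.

By (\ref{small}), $U_m$ converges in $\U$ to some $U$, and $U_m''(0)$ converges to some $\gamma$, both with error $O(2^{-2^m/10})$. In particular $U_m-U\to0$ uniformly on $I_m$. Lemma \ref{approx}, applied to the fixed function $-U$, and the choice of $b_m$ give
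\begin{equation}\label{best}
\max_{I_m}|\hat b_m+U|\to0,\qquad\hat b_m''(0)+\gamma\ll2^{-2^m/10}.
\end{equation}

\emph{Proof of (\ref{goal}).} Let $Y=2^j$. The difference $\Lambda(y,vt)-\log(1+e^{vt}/y)$ is affine in $t$, so
\[ F_Y(v)=U_*(v)+\sum_{k_0\le k<j}\Big(R_k(v)+\int_{2^k}^Y\int_0^1\log\Big(1+\frac{e^{vt}}y\Big)a_k(t)\,dt\,\frac{\delta_k\,dy}{y^{\delta_k}}\Big). \]
By (\ref{mellin}) the integral over $(0,\infty)$ is $\hat d_k(v)$. The integral over $(0,2^k)$ is $S_k(v)$, and that over $(Y,\infty)$ is $Y^{-\delta_k}(\hat d_k(v)+O(\delta_ke^{2|v|}))$. Hence
\begin{equation}\label{formula}
F_Y=U_*+\sum_{k_0\le k<j}(R_k-S_k)+\sum_{k_0\le k<j}(1-Y^{-\delta_k})\hat d_k+O\Big(\frac{e^{2|v|}}{\log Y}\Big).
\end{equation}

Define $K$ by $4^K=\log Y$. Within the same error, we may replace the decreasing weights $1-Y^{-\delta_k}$ by $1$ for $k\le K/2$ and by $0$ for $k>2K$. By partial summation, the second sum then becomes a convex combination of the sums $\sum_{i\le k}\hat d_i$ with $k>K/2-1$. It is therefore a convex combination of functions $\hat b_m$ with $2^m\ge K/9$.

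The errors made are analytic and obey the same bound for complex $|v|\le1$, so their second derivatives at $0$ are $O(1/\log Y)$. Passing from $Y$ to any $y\in[Y,2Y)$ costs no more. If $\log y\ge\sqrt{\log x}$ then $K\ge L/3$. So each $m$ that occurs has $2^{m+5}\ge L$, and $I(V(x))\subset I_m$. Now (\ref{goal}) follows from (\ref{small}), (\ref{best}) and (\ref{formula}).

\emph{The examples.} Let $\varepsilon(x)\to0$ be given, and let $h$ be as in Lemma \ref{transfer}.
\begin{itemize}
\item Use case (i) with $V\ge\varepsilon(x)\log L$. Take $\iota=-1$, $f=h+f_0$ and $g=h+g_0$. Lemma \ref{transfer} applies to $f,g$ and to $-f,-g$. So both tails agree for $1\le\Delta\le\sigma^{1+\varepsilon(x)}$.
\item Use case (ii) with $V\ge\varepsilon(x)(\log L)^3$. Take $\iota=1$, $f=h+f_0$ and $g=h+g_0$. Then $f,g\ge0$, and the upper tails agree for $1\le\Delta\le\exp(\varepsilon(x)(\log\sigma)^3)$.
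\item Use case (iii). Take $\iota=1$, $f=h-f_0$ and $g=h-g_0$. The upper tails agree for $1\le\Delta\le\exp(\sigma^{1/1000})$.
\end{itemize}
In each case $f(2)=2g(2)\ne0$. The bound on $\Q$ gives (\ref{speed}) with $\Psi=\Psi(h;\cdot)$ and error $O((\log\log x)^{-3/4})$. Finally $\sigma^2(f;x)-\sigma^2(g;x)=F_x''(0)\ll(\log x)^{-c}$. So Lemma \ref{transfer} also allows $t'=\Delta\sigma(g;x)$, which is the normalisation of \cite{R1}.
\end{proof}

\end{document}
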